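# Quantifying non-stabilizerness from the entanglement spectra of a single Clifford-scrambled state

Claude

*Autonomous unpublished manuscript*

**Abstract.** The anti-flatness of the entanglement spectrum, averaged over the Clifford orbit of a pure state, is known to be proportional to the linear stabilizer entropy. We show that the orbit average is unnecessary, and that one random Clifford unitary reveals more than the average does. For every $n$-qubit pure state, the typical anti-flatness follows the cumulative distribution of the Pauli spectrum as the subsystem grows. Its mean over equal bipartitions gives the linear stabilizer entropy with exponentially small error. Its sum over the cuts of a chain, multiplied by $2^n$, gives the extensive von Neumann stabilizer entropy with an error independent of $n$. The same data fix the density of every stabilizer Rényi entropy of index $0\le\alpha\le1$, and this range is optimal.

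*Introduction.—* Clifford circuits create extensive entanglement, yet they can be simulated classically [1]. Universal quantum computation requires a second resource, non-stabilizerness or magic [2], which is conveniently quantified by the stabilizer Rényi entropies (SREs) $M_\alpha$ [3]. The two resources meet in the entanglement spectrum, which is flat for all stabilizer states [4].

Tirrito *et al.* [5] made this observation quantitative. They considered the anti-flatness $\mathcal F_A(\psi)=\mathrm{Tr}\,\psi_A^3-(\mathrm{Tr}\,\psi_A^2)^2$ of a bipartition $AB$ with dimensions $d=d_Ad_B$. For a uniformly random Clifford unitary $\Gamma$, they proved

$$
\mathbb E\,\mathcal F_A(\Gamma|\psi\rangle)=c\,M_{\rm lin}(\psi),\qquad c=\frac{(d_A^2-1)(d_B^2-1)}{(d^2-1)(d+2)},\tag{1}
$$

where $M_{\rm lin}=1-2^{-M_2}$ is the linear stabilizer entropy.

Analogous averages have since been found for participation distributions [6], qutrits [7] and local-unitary orbits [8], and the entanglement spectrum has been tied to non-local magic [9]. Anti-flatness and purity fluctuations have been studied in Haar and doped Clifford ensembles [7,10,11]. Bittel and Leone showed that an orbit with large $M_2$ is an approximate state design [12].

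Equation (1) has two limitations. It does not describe an individual state of the orbit. It also saturates: all states with extensive magic give the same average, up to exponentially small relative corrections.

In this Letter we remove both limitations, with no assumption on the pure state. We find the value that the anti-flatness takes for a typical $\Gamma$, which can be far from its mean. We then recover $M_{\rm lin}$ from one $\Gamma$, and show that the same $\Gamma$ gives the extensive SREs with $\alpha\le1$. To our knowledge, these relations are new. All results are analytical, and the proofs are in the Supplemental Material.

*Stabilizer Rényi entropy and the typical anti-flatness.—* Let $\psi$ be a pure state of $n\ge2$ qubits and $d=2^n$. For a Pauli string $P$, put $x_P=\langle\psi|P|\psi\rangle^2$. These numbers form the Pauli spectrum [13], and $\Xi(P)=x_P/d$ is a probability distribution. With logarithms in base 2 and $0^0=0$,

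$$
M_\alpha=\frac1{1-\alpha}\log\Big(\frac1d\sum_Px_P^\alpha\Big),\qquad M_1=-\sum_P\Xi(P)\log x_P .
$$

We introduce the weight of the Pauli spectrum below a scale $y$, and its weight near that scale:

$$
G(y)=\sum_{x_P<y}\Xi(P),\qquad \omega(y)=\sum_{x_P>0}\Xi(P)\min\Big(\frac{x_P}{y},\frac{y}{x_P}\Big).
$$

Then $M_{\rm lin}=\int_0^1G(y)\,dy$ and $M_1=\int_0^\infty G(2^{-u})\,du$.

Our object is the random variable

$$
f_A=d\,\mathcal F_A(\Gamma|\psi\rangle).
$$

We write $f_\ell$ when $A$ consists of the first $\ell$ qubits, and set $\lambda_\ell=2^{2\ell-n}$. The letter $C$ denotes universal constants.

**Theorem 1:** *For every pure state, every bipartition with $\lambda=d_A/d_B\le1$, and $0<\epsilon\le1$,*

$$
\Pr\big(|f_A-G(\lambda)|>\epsilon\big)\le\frac{450\,\omega(\lambda)}{\epsilon^2}.\tag{2}
$$

*Conversely, take a sequence of states and bipartitions with $d_A\to\infty$ and $\lambda\to0$. If $f_A-y_n\to0$ in probability for some deterministic sequence $y_n$, then $\omega(\lambda)\to0$.*

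Two geometric series give $\sum_\ell\omega(\lambda_\ell)\le8/3$. Hence the bound (2) exceeds $\delta$ for at most $1200/(\epsilon^2\delta)$ subsystem sizes, whatever the state and however large $n$ is. At all other sizes the anti-flatness traces out the function $G$. The average (1) retains only its integral.

The mechanism resembles the difference between quenched and annealed averages in the random energy model [14]. A given Pauli string is mapped into $A$ with probability about $\lambda/d$. Strings with $x_P\ll\lambda$ contribute in small increments, so their total concentrates. Strings with $x_P\gg\lambda$ are so few that typically none lands in $A$, although they can dominate the mean.

For an equal bipartition, $\omega(1)=2^{-M_2}$ and $M_{\rm lin}\le G(1)\le1$. Thus Eq. (1) holds for a typical $\Gamma$, with vanishing relative error, whenever $M_2\to\infty$. Large entanglement alone would not suffice. Bell pairs across the cut, each followed by a $T$ gate, have maximal entanglement, extensive magic and $\mathcal F_A=0$.

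Varying the bipartition in place of $\Gamma$ removes the condition on $M_2$.

**Theorem 2:** *Let $n$ be even, and let $\overline{\mathcal F}$ be the mean of $\mathcal F_A(\Gamma|\psi\rangle)$ over all sets $A$ of $n/2$ qubits, at fixed $\Gamma$. For every pure state,*

$$
\mathbb E\big[(\overline{\mathcal F}/c-M_{\rm lin})^2\big]\le C\,(3/4)^{n/2}.\tag{3}
$$

*If the mean is taken over $m$ independent random sets $A$, the bound increases by $C/m$.*

Both $G(1)$ and $M_{\rm lin}$ are bounded by one. Extensive magic appears in the dependence of the anti-flatness on the subsystem size, and this gives our main result.

**Theorem 3:** *(i) For every pure state and every $t>0$,*

$$
\Pr\Big(\Big|\sum_{\ell=1}^{n-1}f_\ell-M_1(\psi)\Big|>t\Big)\le\frac Ct.\tag{4}
$$

*(ii) For $0\le\alpha<1$, define*

$$
\Lambda_\alpha=\max\Big\{0,\ \max_{\ell\le n/2,\ f_\ell>0}\big[(1-\alpha)(n-2\ell)+\alpha\log f_\ell\big]\Big\}.
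$$

*For $0<\delta<1$, with probability at least $1-\delta$,*

$$
|\Lambda_\alpha-(1-\alpha)M_\alpha(\psi)|\le C\log(n/\delta).\tag{5}
$$

The error in the sum rule (4) is of order one, while $M_1$ can be of order $n$. The tail $1/t$ cannot be replaced by any faster power. A faster tail would put the mean of the sum within $O(1)$ of $M_1$. But for $|T\rangle^{\otimes n}$, with $|T\rangle=(|0\rangle+e^{i\pi/4}|1\rangle)/\sqrt2$, Eq. (1) gives a mean of $n-O(1)$, whereas $M_1=n/2$.

*Product states.—* The states simulated in Ref. [5] are tensor powers of $(|0\rangle+e^{i\theta}|1\rangle)/\sqrt2$. Under $\Xi$, the variable $-\log x_P$ is then a sum of $n$ independent bounded terms. Each has mean $m_1=\frac12h(\cos^2\theta)$, where $h$ is the binary entropy. Its variance $v$ is positive unless the state is a stabilizer state.

For fixed $\theta$ with $v>0$, the Berry–Esseen theorem determines $G$ and gives $\omega=O(n^{-1/2})$. For each $\ell\le n/2$, Theorem 1 yields, in probability,

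$$
f_\ell=\Phi\!\left(\frac{2\ell-n(1-m_1)}{\sqrt{nv}}\right)+O(n^{-1/4}),
$$

where $\Phi$ is the standard normal distribution function.

The typical anti-flatness therefore has a transition at $\ell/n=(1-m_1)/2$, which equals $1/4$ for $T$ states. The average (1) shows no such transition. At any fixed fraction $\ell/n$ below it, $G$ and $\omega$ are exponentially small by Hoeffding's inequality [15]. There the average is carried by an exponentially small part of the Clifford group.

*Probing non-stabilizerness with one circuit.—* The theorems give a three-step procedure.

1. Draw one random Clifford unitary $\Gamma$ and keep it fixed.
2. Determine the anti-flatness of $\Gamma|\psi\rangle$ across the $n-1$ cuts of the chain.
3. Evaluate the sum in Eq. (4), or the Legendre transform $\Lambda_\alpha$.

Since Eq. (5) involves only $\log f_\ell$, it is enough for that purpose to know each $f_\ell$ within a factor polynomial in $n$.

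The case $\alpha=0$ tells how large a subsystem must be to witness magic after scrambling. A union bound over the $2^{n+M_0}$ strings with $x_P>0$ gives $\Pr(f_\ell>0)\le2^{M_0+2\ell-n}$. Well below $\ell=(n-M_0)/2$, the spectrum is thus exactly flat with high probability. When $M_0\gg\log n$, Eq. (5) places the first non-flat cut within $O(\log n)$ of this size.

These results reduce the number of circuits to one, but they do not make the measurement efficient. The anti-flatness must still be resolved on the scale $1/d$ or below. Under standard cryptographic assumptions, no efficient estimator of extensive magic works for all states [16]. We also recall that SREs with $\alpha<2$ are faithful, additive and Clifford invariant, but are not monotone under measurements [17].

*Noisy states.—* Finally, we ask how the profile $f_\ell$ responds to coherent or incoherent errors in the input. Let $f_\ell(\rho)$ denote the profile of $\Gamma\rho\Gamma^\dagger$.

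**Proposition:** *(i) Let $\rho$ be any density operator within Hilbert–Schmidt distance $\epsilon$ of $\psi$. With probability at least $1-\delta$,*

$$
|f_\ell(\rho)-f_\ell(\psi)|\le C(n^2/\delta)^4\epsilon\qquad\text{for all }\ell\le n/2 .
$$

*(ii) For every $\alpha>1$ there are sequences of pure states $\psi,\phi$ with $M_\alpha(\psi)-M_\alpha(\phi)=\Omega(n)$ such that, with probability tending to one, $|f_\ell(\phi)/f_\ell(\psi)-1|\le2^{-\Omega(n)}$ for all $\ell$.*

Part (i) shows that the profile tolerates inverse-polynomial preparation errors, although $\mathcal F_A$ itself is exponentially small. Part (ii) shows that the range $\alpha\le1$ in Theorem 3 cannot be enlarged without exponential relative precision.

*Conclusions.—* The anti-flatness of one typical state of a Clifford orbit contains more information about magic than the orbit average does. Equal bipartitions return $M_{\rm lin}$. Nested bipartitions return the cumulative Pauli spectrum, $M_1$ up to a constant, and the densities of all SREs with $\alpha<1$. Our proofs use a uniformly random global Clifford unitary, and the smallest circuit depth at which the sum rule holds remains open.

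---

# Supplemental Material

## A. Reduction to a random subspace

We identify Pauli strings, up to phases, with vectors of the symplectic space $\mathbb F_2^{2n}$. Let $\chi(P,Q)=\pm1$ be their commutation sign. Write $a_P=\mathrm{Tr}(P\psi)$ and $\tau=d^{-1}\mathrm{Tr}$, and set

$$
p=d_B^{-2}=\lambda/d .
$$

Let $V$ be the subspace of strings $P$ such that $\Gamma P\Gamma^\dagger$ is supported in $A$, and let $V^*=V\setminus\{I\}$. By Witt's theorem, $V$ is a uniformly random nondegenerate subspace of dimension $2n_A$. Each $P\ne I$ belongs to it with probability $q=(d_A^2-1)/(d^2-1)\le p$. Define

$$
\Delta=\sum_{P\in V^*}a_PP,\qquad S=\tau\Delta^2=\sum_{P\in V^*}x_P,\qquad J=\tau\Delta^3,\qquad Y=S/\lambda .
$$

The reduced scrambled state $\rho_A$ obeys $\Gamma^\dagger(d_A\rho_A\otimes I)\Gamma=I+\Delta$. Hence $\mathrm{Tr}\rho_A^k=d_A^{1-k}\tau(I+\Delta)^k$, and

$$
f_A=\frac{S+J-S^2}{\lambda}=Y+\frac J\lambda-\lambda Y^2 .\tag{S1}
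$$

This identity also holds for mixed input states. Moreover $\mathbb EY\le1$, and $f_A\ge0$ by Cauchy–Schwarz.

We compare $V$ with a linear hashing model. Draw $2n_B$ independent uniform strings $Q_i$, and let $V$ consist of the strings commuting with all of them. A subscript $0$ refers to this model. In it, a set of strings of rank $r$ lies in $V$ with probability exactly $p^r$.

**Lemma 1:** *Every nonnegative function $g$ satisfies $\mathbb E\,g(V)\le4\,\mathbb E_0\,g(V)$. In particular, for real weights $w_P$,*

$$
\mathrm{Var}\sum_{P\in V^*}w_P\le4p\sum_Pw_P^2 .\tag{S2}
$$

*Proof.* Condition on the $Q_i$ being a basis of a nondegenerate subspace. The two models then coincide.

Put $\eta_k=\prod_{i=1}^k(1-4^{-i})$, so that $|\mathrm{Sp}(2k,2)|=2^{2k^2+k}\eta_k$. There are $2^{4n_An_B}\eta_n/(\eta_{n_A}\eta_{n_B})$ nondegenerate subspaces of dimension $2n_B$. Counting their ordered bases, the conditioning event has probability

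$$
\frac{\eta_n}{\eta_{n_A}\eta_{n_B}}\prod_{i=1}^{2n_B}(1-2^{-i})\ge\prod_{i\ge1}(1-2^{-i})>\frac14 .
$$

For (S2), take $g=(\sum_{V^*}w_P-p\sum_{P\neq I}w_P)^2$ and use pairwise independence in the hashing model. ∎

## B. Bounds on the reduced state

Assume $\lambda\le1$, and abbreviate $G=G(\lambda)$ and $\omega=\omega(\lambda)$. Let $H=\{P\ne I:x_P\ge\lambda\}$. By definition,

$$
\omega=\frac p{\lambda^2}\sum_{x_P<\lambda}x_P^2+p(|H|+1).
$$

Since $x_P\le1$, it follows that

$$
p(|H|+1)\le\omega,\quad p\sum_{x_P<\lambda}x_P^2\le\lambda^2\omega,\quad p\sum_Px_P^2\le\omega,\quad\lambda(1-G)\le\omega .\tag{S3}
$$

A *triple* $\Pi=\{P,Q,R\}$ is the set of nonzero vectors of a two-dimensional subspace. Give it the weight $j_\Pi=a_Pa_Qa_R\,\mathrm{Re}\,\tau(PQR)$, which does not depend on the ordering. Then $J=6\sum_{\Pi\subset V}j_\Pi$. Split $J=J'+J''$, where $J''$ collects the triples contained in $H$.

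**Lemma 2:** *For every pure state,*

$$
|\mathbb E_0J'-\lambda^2|\le3\lambda\omega,\qquad\mathrm{Var}_0J'\le27\lambda^2\min(\omega,\lambda),\qquad\mathbb E|J|\le36\lambda^{3/2}.
$$

*Proof.* Purity gives $\sum_Pa_P\mathrm{Tr}(\psi PR)=d\,a_R$. For $R\ne I$, remove the terms $P=I,R$ and note that each triple through $R$ appears twice. Together with Cauchy–Schwarz, this gives

$$
\sum_{\Pi\ni R}j_\Pi=\frac{d-2}2x_R,\qquad\sum_{\Pi\ni R}|j_\Pi|\le\frac{|a_R|}2\sum_P|a_Pa_{PR}|\le\frac d2|a_R| .\tag{S4}
$$

The first relation gives $\mathbb E_0J=p^2(d-1)(d-2)$, which is nonnegative and lies in $[\lambda^2-3\lambda p,\lambda^2]$. On $H$ we have $|a_R|\le\min(1,x_R/\sqrt\lambda)$, so the second gives

$$
\mathbb E_0|J''|\le p^2d\sum_{R\in H}|a_R|\le\lambda\min\big(p|H|,\sqrt\lambda\big).
$$

With (S3), this proves the first claim.

In the hashing model, the inclusions of two disjoint triples in $V$ are independent. Two distinct triples that meet share one element and have joint rank three. Setting $u_R=\sum_{\Pi\ni R,\ \Pi\not\subset H}j_\Pi$, we obtain

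$$
\begin{aligned}
\frac{\mathrm{Var}_0J'}{36}&=(p^3-p^4)\Big(\sum_Ru_R^2-3\sum_{\Pi\not\subset H}j_\Pi^2\Big)+(p^2-p^4)\sum_{\Pi\not\subset H}j_\Pi^2\\
&\le p^3\sum_Ru_R^2+p^2\sum_{\Pi\not\subset H}j_\Pi^2 .
\end{aligned}
$$

By (S4), $|u_R|\le dx_R/2$ outside $H$, and $|u_R|\le d|a_R|/2$ on $H$. The first term is therefore at most

$$
\frac{\lambda^2p}4\Big(\sum_{x_R<\lambda}x_R^2+\sum_{R\in H}x_R\Big)\le\frac{\lambda^2}4\min(\omega,\lambda).
$$

The second term is at most $\frac{p^2}2\sum_{x_R<\lambda}x_Rg_R$, where $g_R=\sum_Px_Px_{PR}$. Since $\sum_Rg_R=d^2$, it is at most $\lambda^3/2$.

To bound it in terms of $\omega$, we use the known self-duality of the Pauli spectrum of a pure state [18]:

$$
\sum_P\chi(P,Q)x_P=d\,\mathrm{Tr}(\psi Q\psi Q)=d\,x_Q .
$$

Parseval's identity gives $\sum_Rg_R^2=d^2\sum_Qx_Q^4\le d^2\omega/p$. By Cauchy–Schwarz and (S3), the second term is at most

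$$
\frac{p^2}2\sqrt{\frac{\lambda^2\omega}p}\sqrt{\frac{d^2\omega}p}=\frac{\lambda^2\omega}2 .
$$

This proves the second claim. Finally,

$$
\mathbb E_0|J|\le\mathbb E_0J+2\,\mathbb E_0|J''|+\sqrt{\mathrm{Var}_0J'}\le9\lambda^{3/2},
$$

and Lemma 1 gives the third. ∎

The next proof adapts the exponential potential used for linear hashing in Ref. [19]. The Golden–Thompson inequality enters as in Ref. [20].

**Lemma 3:** *For every pure or mixed input state $\rho$, the operator norm satisfies $\mathbb E\|\Delta\|\le16n\sqrt\lambda$.*

*Proof.* In the hashing model, set $X_0=d\rho-I$ and $X_i=(X_{i-1}+Q_iX_{i-1}Q_i)/2$. Then $X_{2n_B}=\Delta$. For real $u$, Golden–Thompson and the Pauli twirl give

$$
\mathbb E_{Q_i}\tau e^{2uX_i}\le\mathbb E_{Q_i}\tau\big(e^{uX_{i-1}}Q_ie^{uX_{i-1}}Q_i\big)=\big(\tau e^{uX_{i-1}}\big)^2 .
$$

Apply Jensen's inequality to the logarithm at each step. This yields

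$$
\mathbb E_0\ln\tau e^{s\Delta}\le p^{-1}\ln\tau e^{spX_0}.
$$

Take $s=\pm\lambda^{-1/2}$, so that $\|spX_0\|\le1$. We have $e^y\le1+y+y^2$ for $|y|\le1$, along with $\tau X_0=0$ and $\tau X_0^2\le d$. The right side is thus at most $s^2pd=1$.

The largest eigenvalue of each of $\pm\Delta$ is nonnegative, and its mean is therefore at most $(1+\ln d)\sqrt\lambda\le2n\sqrt\lambda$. Add the two bounds and apply Lemma 1. ∎

## C. Proof of Theorem 1

*Concentration.* We may assume $\omega\le\epsilon/75$, since otherwise the bound exceeds one. Work in the hashing model, and let $Y'=\lambda^{-1}\sum_{P\in V^*\setminus H}x_P$. Then $\mathbb E_0Y'=G$, and $\mathrm{Var}_0Y'\le\omega$ by (S3). Consider the three events

$$
V\cap H=\emptyset,\qquad|Y'-G|\le\epsilon/6,\qquad|J'-\mathbb E_0J'|\le3\lambda\epsilon/5 .
$$

By the union bound and Chebyshev's inequality, they fail with probabilities at most $\omega$, $36\omega/\epsilon^2$ and $75\omega/\epsilon^2$.

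When all three hold, $Y=Y'$ and $J=J'$, and (S1) becomes

$$
f_A-G=(Y'-G)\big[1-\lambda(Y'+G)\big]+\frac{J'-\lambda^2}\lambda+\lambda(1-G^2).
$$

The square bracket has modulus at most 2. By Lemma 2 and (S3),

$$
|f_A-G|\le\epsilon/3+3\epsilon/5+5\omega\le\epsilon .
$$

The total failure probability is at most $112\omega/\epsilon^2$, and Lemma 1 gives Eq. (2).

*Converse.* Since $\lambda\to0$, Lemma 2 and (S1) give $f_A-Y\to0$ in probability. Suppose that $\omega\ge2\eta>0$ along a subsequence. We show that $Y$ does not concentrate.

The set $W=\{P:\eta\le x_P/\lambda\le1/\eta\}$ has $\Xi(W)\ge\eta$, so $p|W|\ge\eta^2$. It eventually excludes $I$.

Let $V_+\supset V$ be the subspace for $A$ enlarged by one qubit. The count $|V_+\cap W|$ has mean $\mu\ge p|W|$, and variance at most $16\mu$ by (S2). It is therefore nonzero with probability at least $\mu/(\mu+16)\ge\eta^2/17$.

Put $w_P=x_P/\lambda$ and $K=136/\eta^2$. The sum $\sum_{V_+^*}w_P$ has mean at most 4. Hence, with probability at least $\eta^2/34$, the space $V_+$ meets $W$ and this sum is at most $K$.

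Condition on such a $V_+$, and write $D=d_A$. By Witt's theorem, the probabilities of lying in $V$ are

$$
q_1=\frac{D^2-1}{4D^2-1},\qquad q_c=q_1\frac{D^2-4}{4D^2-4},\qquad q_a=\frac{q_1}4
$$

for one element of $V_+^*$, two distinct commuting elements, and two anticommuting elements, respectively.

Let $z$ be $w$ minus its mean over $V_+^*$. Since $|V|$ is fixed, this shift does not change the variance. The matrix $\chi$ on $V_+$ has norm $2D$, so

$$
\mathrm{Var}(Y|V_+)=(q_1-q_c)\|z\|^2-\frac{q_a-q_c}2\langle z,\chi z\rangle\ge\frac{3Dq_1}{4(D+1)}\|z\|^2\ge\frac{\|z\|^2}{10}.
$$

Some entry of $z$ is at least $\eta-K/(4D^2-1)$, which tends to $\eta$. Thus, on an event of probability bounded below, $Y$ lies in $[0,K]$ and has conditional variance bounded below. This excludes $Y-y_n\to0$ in probability. ∎

## D. Proof of Theorem 2

We use the following theorem of Gross, Nezami and Walter [18]. Let $\Sigma_k$ be the set of $k$-dimensional subspaces $U\subset\mathbb F_2^k\oplus\mathbb F_2^k$ that contain the all-ones vector and whose elements $(x,y)$ have Hamming weights $|x|\equiv|y|\pmod4$. Put $r(U)=\sum_{(x,y)\in U}|x\rangle\langle y|$. For $n\ge k-1$, the operators $R(U)=r(U)^{\otimes n}$ are a basis of the commutant of the $k$-fold Clifford action.

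Permutations are identified with their graphs in $\Sigma_k$. One has $\mathrm{Tr}\,r(U)^\dagger r(U')=2^{k-\partial(U,U')}$, where $\partial(U,U')=k-\dim(U\cap U')$ is a metric. As for random stabilizer tensor networks [21], leading terms are found by minimizing sums of distances.

We need only $k=4$ and $k=8$. Small $n$ are absorbed in $C$.

Let $\zeta_U=\mathrm{Tr}[R(U)^\dagger\psi^{\otimes k}]$. Each $U$ is a self-dual code, so its $2k$ coordinates split into two complementary information sets. Cauchy–Schwarz over these two sets gives $|\zeta_U|\le1$ (see also [12]). The Gram matrix of the $R(U)$ is $d^k(I+O(1/d))$. Therefore

$$
\mathbb E(\Gamma\psi\Gamma^\dagger)^{\otimes k}=d^{-k}\sum_{U\in\Sigma_k}\big(\zeta_U+O(1/d)\big)R(U).
$$

Write $f_A=m_{(123)}(A)-m_{(12)(34)}(A)$. Here $m_\sigma(A)$ is $d$ times the expectation value, on four copies of $\Gamma|\psi\rangle$, of the permutation $\sigma$ acting on $A$. Both permutations are at distance 2 from the identity $e$. Let $[e,\sigma]$ be the set of $U\in\Sigma_4$ with $\partial(e,U)+\partial(U,\sigma)=2$. Then

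$$
\mathbb E\,m_\sigma(A)=\sum_{U\in[e,\sigma]}\zeta_U+O(2^{-n/2}).
$$

For two halves $A,A'$ with $|A\cap A'|=j$, we similarly have

$$
\mathbb E\,m_\sigma(A)m_\pi(A')=\sum_{U\in\Sigma_8}\big(\zeta_U+O(1/d)\big)\,2^{-j(b_1-4)-(n/2-j)(b_2-4)},
$$

where

$$
b_1=\partial(U,e\oplus e)+\partial(U,\sigma\oplus\pi),\qquad b_2=\partial(U,\sigma\oplus e)+\partial(U,e\oplus\pi).
$$

The triangle inequality gives $b_1,b_2\ge4$. We claim that both equal 4 exactly when $U=U_1\oplus U_2$ with $U_1\in[e,\sigma]$ and $U_2\in[e,\pi]$.

By dimension counting, the equality $\partial(U,Z)+\partial(U,Z')=\partial(Z,Z')$ forces

$$
Z\cap Z'\subset U=(U\cap Z)+(U\cap Z').
$$

If $b_1=b_2=4$, then $U$ thus contains $N=(e\cap\sigma)\oplus(e\cap\pi)$, and

$$
U/N\subset E_1\oplus F_1\oplus E_2\oplus F_2 .
$$

Here $E_1,F_1$ are the images of $e,\sigma$ in the first block, and $E_2,F_2$ are those of $e,\pi$ in the second.

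The condition $b_1=4$ makes $U/N$ invariant under the projections onto $E_1\oplus E_2$ and $F_1\oplus F_2$. The condition $b_2=4$ does the same for $F_1\oplus E_2$ and $E_1\oplus F_2$. Products of these projections isolate each summand, so $U=U_1\oplus U_2$.

Each $U_i$ is self-orthogonal, so both have dimension exactly four and belong to $\Sigma_4$. Additivity of $\partial$ under direct sums now proves the claim in both directions.

Since $\zeta_{U_1\oplus U_2}=\zeta_{U_1}\zeta_{U_2}$, the leading terms cancel in the covariance, and

$$
|\mathrm{Cov}(f_A,f_{A'})|\le C\big(2^{-j}+2^{-(n/2-j)}\big).
$$

For independent uniform $A,A'$, the variables $j$ and $n/2-j$ have the same hypergeometric law. Its exponential moments are bounded by those of the corresponding binomial law [15], so $2^{-j}$ has mean at most $(3/4)^{n/2}$.

This bounds the variance of $d\overline{\mathcal F}$. Equation (1) supplies the mean, and $dc\to1$, which proves Eq. (3). With $m$ sampled sets, the diagonal terms add $C/m$. ∎

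## E. Proof of Theorem 3

Let $V_1\subset V_2\subset\cdots$ be the subspaces for the first $1,2,\dots$ qubits. A subscript $\ell$ refers to $V_\ell$. Sums over $\ell$ run from 1 to $\lfloor n/2\rfloor$.

### Part (i)

We may take $t\ge1$.

*Step 1: the deterministic sum.* Put $\xi=-\log x_P$, with $P$ drawn from $\Xi$, so that $\xi$ has mean $M_1$. The sum $\sum_\ell G(\lambda_\ell)$ is the mean number of $\ell$ with $n-2\ell<\xi$. This number differs from $\min(\xi,n)/2$ by at most 1. There are $d^2$ strings, so $\Xi(\xi>n+u)\le2^{-u}$. Hence

$$
\Big|\sum_\ell G(\lambda_\ell)-\frac{M_1}2\Big|\le2 .\tag{S5}
$$

*Step 2: truncation.* Clifford unitaries on the first $m$ qubits act transitively on the nonidentity strings supported there. For $\ell\le m$ and any weights $w_P$, this gives

$$
\mathbb E\Big[\sum_{V_\ell^*}w_P\,\Big|\,V_m,V_{m+1},\dots\Big]=\frac{q_\ell}{q_m}\sum_{V_m^*}w_P .\tag{S6}
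$$

Thus $S_\ell/(dq_\ell)$ is a nonnegative reverse martingale. Its mean is at most one, and it dominates $Y_\ell$. By Doob's inequality, all $Y_\ell<t$ except with probability $1/t$. On that event $Y_\ell$ equals

$$
\tilde Y_\ell=\lambda_\ell^{-1}\sum_{P\in V_\ell^*,\ x_P<t\lambda_\ell}x_P .
$$

*Step 3: the truncated mean.* Since $1-4^{-\ell}\le q_\ell/p_\ell\le1$,

$$
G(\lambda_\ell)-4^{-\ell}\le\mathbb E\tilde Y_\ell\le G(t\lambda_\ell).
$$

A given $x_P$ lies in $[\lambda_\ell,t\lambda_\ell)$ for at most $1+\log_4t$ values of $\ell$. With (S5), this gives

$$
\Big|\sum_\ell\mathbb E\tilde Y_\ell-\frac{M_1}2\Big|\le3+\log_4t\le3t .
$$

*Step 4: the truncated variance.* Put $s_\ell^2=\sum_{x_P<t\lambda_\ell}\Xi(P)\,x_P/\lambda_\ell$. A geometric series gives $\sum_\ell s_\ell^2\le4t/3$. For $\ell\le m$, we have $q_\ell/q_m\le4^{\ell-m}$, so (S2) and (S6) give

$$
\mathrm{Var}\,\tilde Y_m\le4s_m^2,\qquad\mathrm{Var}\,\mathbb E[\tilde Y_\ell|V_m]\le4\cdot4^{\ell-m}s_\ell^2 .
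$$

Since $\tilde Y_m$ is a function of $V_m$, Cauchy–Schwarz gives $|\mathrm{Cov}(\tilde Y_\ell,\tilde Y_m)|\le4\cdot2^{\ell-m}s_\ell s_m$. For any constants $\beta_\ell\in[0,1]$, therefore,

$$
\mathrm{Var}\sum_\ell\beta_\ell\tilde Y_\ell\le12\sum_\ell s_\ell^2\le16t .\tag{S7}
$$

*Step 5: the nonlinear terms.* Suppose $Y_\ell<t$. Then (S1) and $f_\ell\ge0$ imply

$$
|f_\ell-Y_\ell|\le|J_\ell|/\lambda_\ell+\beta_\ell Y_\ell,\qquad\beta_\ell=\min(1,t\lambda_\ell).
$$

Here $\sum_\ell\beta_\ell\le\frac73+\log_4t\le3t$, and $\mathbb E\tilde Y_\ell\le1$. Lemma 2 gives $\sum_\ell\mathbb E|J_\ell|/\lambda_\ell\le72$.

Apply Markov's inequality to $\sum_\ell|J_\ell|/\lambda_\ell$. Using (S7), apply Chebyshev's inequality to $\sum_\ell\tilde Y_\ell$ and $\sum_\ell\beta_\ell\tilde Y_\ell$. Take the threshold $t$ in each case. Including the event of Step 2, we find

$$
\Pr\Big(\Big|\sum_\ell f_\ell-\frac{M_1}2\Big|>9t\Big)\le\frac{1+72+16+16}t .
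$$

*Step 6: the whole chain.* Complementary subsystems of a pure state have equal anti-flatness. The same bound therefore holds for the cuts counted from the other end. For even $n$ the middle cut is counted twice. By Eq. (1) it has mean at most one, so it exceeds $t$ with probability at most $1/t$. Adding the bounds and rescaling $t$ proves Eq. (4). ∎

### Part (ii)

Put $N_\alpha=d^{-1}\sum_Px_P^\alpha=2^{(1-\alpha)M_\alpha}\ge1$ and $K=20n^2/\delta$. By definition, $2^{\Lambda_\alpha}$ is the maximum of 1 and the numbers $\lambda_\ell^{-1}(\lambda_\ell f_\ell)^\alpha$ with $f_\ell>0$.

By Lemma 3 and Markov's inequality, except with probability $9n^2/K$, every $\ell\le n/2$ satisfies

$$
\|\Delta_\ell\|\le K\sqrt{\lambda_\ell},\qquad\sum_{P\in V_\ell^*}x_P^\alpha\le K\lambda_\ell N_\alpha .\tag{S8}
$$

*Upper bound.* Since $|J|\le\|\Delta\|S$, we have $\lambda_\ell f_\ell\le(1+K)S_\ell$. Also $S_\ell^\alpha\le\sum_{V_\ell^*}x_P^\alpha$. Hence $2^{\Lambda_\alpha}\le2K^2N_\alpha$.

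*Lower bound.* If $N_\alpha\le64nK^3$, the bound $\Lambda_\alpha\ge0$ suffices. Otherwise, order the nonidentity strings so that $x_{(1)}\ge x_{(2)}\ge\cdots$, and choose $j$ maximizing $jx_{(j)}^\alpha$. Since $\sum_{i<d^2}1/i\le2n$,

$$
j\ge jx_{(j)}^\alpha\ge\frac{dN_\alpha-1}{2n}\ge\frac{dN_\alpha}{4n}.
$$

Let $\ell\ge1$ be minimal with $\lambda_\ell\ge Kd/j$. Then $\lambda_\ell\le4Kd/j<1/(4K^2)$; for $\ell=1$ this uses $j<d^2$. In particular $\ell\le n/2$, and (S8) gives $\|\Delta_\ell\|\le1/2$. By (S1),

$$
\|\Delta_\ell\|\le\tfrac12\quad\Longrightarrow\quad\lambda_\ell f_\ell\ge S_\ell/4 .\tag{S9}
$$

In the hashing model, the number of the first $j$ strings that lie in $V_\ell$ has mean $p_\ell j\ge K$, and its variance is at most its mean. By Chebyshev's inequality and Lemma 1, at least one of them lies in $V_\ell$, except with probability $4/K$. In that case $S_\ell\ge x_{(j)}>0$, and

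$$
2^{\Lambda_\alpha}\ge\frac{x_{(j)}^\alpha}{4\lambda_\ell}\ge\frac{jx_{(j)}^\alpha}{16Kd}\ge\frac{N_\alpha}{64nK}.
$$

The total failure probability is below $\delta$. Taking logarithms proves Eq. (5). ∎

## F. Proof of the Proposition

*Part (i).* Let $\Delta_\ell$ and $\Delta_\ell'$ correspond to $\psi$ and $\rho$. Then $\mathbb E\,\tau(\Delta_\ell-\Delta_\ell')^2\le\lambda_\ell\epsilon^2$. Take $K=20n^2/\delta$. By Lemma 3 and Markov's inequality, with probability at least $1-\delta$, every $\ell\le n/2$ satisfies

$$
\|\Delta_\ell\|,\ \|\Delta_\ell'\|\le K\sqrt{\lambda_\ell},\qquad\tau(\Delta_\ell-\Delta_\ell')^2\le K^2\lambda_\ell\epsilon^2 .
$$

Telescoping gives $|\tau\Delta_\ell^k-\tau\Delta_\ell'^{\,k}|\le kK^k\lambda_\ell^{k/2}\epsilon$ for $k=2,3$. By (S1), the two profiles differ by at most $(2K^2+3K^3+4K^4)\epsilon$.

*Part (ii).* For a Haar-random state and $P\ne I$, the variable $(1+a_P)/2$ has the $\mathrm{Beta}(d/2,d/2)$ law. Thus $\sqrt d\,a_P$ has uniformly bounded density and sub-Gaussian tails. It follows that there are states $\psi$ with two properties:

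- $x_P\le Cn/d$ for all $P\ne I$;
- $x_P\ge1/(nd)$ for all but a vanishing fraction of the strings.

For these states $d^{-1}\sum_Px_P^\alpha\le d^{-1}+(Cn/d)^{\alpha-1}$, so $M_\alpha(\psi)=\Omega(n)$.

With probability tending to one, $f_\ell(\psi)\ge1/(4n^5)$ for all $\ell\le n/2$. For $\lambda_\ell\ge n^4/d$ this follows from Theorem 1 and a union bound, because $G(\lambda_\ell)=1-1/d$ and $\omega(\lambda_\ell)=O(n^{-3})$. For smaller $\lambda_\ell$ it follows from Lemma 3 and (S9), because $S_\ell\ge S_1\ge1/(nd)$ with probability tending to one.

Choose the phase of $|\psi\rangle$ so that $\langle0^n|\psi\rangle\ge0$, and let

$$
|\phi\rangle\propto|\psi\rangle+2^{-\gamma n}|0^n\rangle,\qquad\gamma>0 .
$$

Part (i) with $\delta=1/n$ shows that the two profiles agree to relative error $2^{-\Omega(n)}$ for $\ell\le n/2$. Reflecting the chain covers the other cuts.

On the other hand, the mean of $\langle\phi|P|\phi\rangle$ over the $d$ diagonal strings is $|\langle0^n|\phi\rangle|^2\ge4^{-\gamma n-1}$. As in Ref. [17], Jensen's inequality gives

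$$
M_\alpha(\phi)\le\frac{4\alpha}{\alpha-1}(\gamma n+1).
$$

For a sufficiently small $\gamma=\gamma(\alpha)$, we obtain $M_\alpha(\psi)-M_\alpha(\phi)=\Omega(n)$. ∎
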